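# A power saving for the inversion number of oriented graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that there is an absolute constant $c>0$ such that every sufficiently large oriented graph on $n$ vertices can be made acyclic by at most $n-n^c$ inversions. The best previous upper bound was $n-\log_2(n+1)$. With the known lower bound, this gives $n-\operatorname{inv}(n)=n^{\Theta(1)}$.

## 1. Introduction

Inverting a vertex set in an oriented graph reverses all arcs inside that set. The inversion number $\operatorname{inv}(D)$ is the least number of inversions that make $D$ acyclic [5]. Its maximum $\operatorname{inv}(n)$ over oriented graphs of order $n$ is attained by a tournament.

Aubian, Havet, Hörsch, Klingelhoefer, Nisse, Rambaud and Vermande [2], and independently Alon, Powierski, Savery, Scott and Wilmer [1], proved that for large $n$
$$n-\sqrt{2n\log n}\le \operatorname{inv}(n)\le n-\log(n+1).$$
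Logarithms are binary, and the constant in the lower bound is that of [1]. Later work treats dijoins [3, 4, 11] and explicit tournaments [10]. To my knowledge, these remain the best bounds on $\operatorname{inv}(n)$. They leave an exponential gap for $n-\operatorname{inv}(n)$, which we reduce to a polynomial one.

**Theorem 1.** *There is an absolute constant $c>0$ such that $\operatorname{inv}(n)\le n-n^c$ for all sufficiently large $n$.*

The proof uses a limiting argument and gives no numerical value of $c$. The lower bound shows that $c\le1/2$.

**Outline.** Suppose the theorem fails. We encode a counterexample as a self-dual code and re-pair its coordinates at random, which produces a random tournament. An $m$-vertex sample of it has small entropy (Section 3). So at some scale the entropy per vertex, measured up to low-rank errors, is locally maximal (Section 4).

Two correlated $m$-vertex samples essentially determine an array of order nearly $2m$ in which about half the rows are sums of two rows (Section 7). By the polynomial Freiman–Ruzsa theorem, such sums have more entropy than single rows (Section 6). This contradicts maximality (Section 8).

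The link between inversions and binary rank comes from [1, 2, 4]. Our code formalism is analogous to Bouchet's isotropic systems [6], and Proposition 6 adapts the hashing idea behind randomness extractors.

**Quoted results.** All linear algebra is over $\mathbb F_2$, and $|x|$ denotes Hamming weight.

**(T1)** [8] A symmetric matrix of rank $\rho$ is a sum of at most $\rho+1$ matrices $xx^T$.

**(T2)** [9, Theorem 1] For finite random variables $X,Y$, the pair $(X,Y)$ has the law of $(X,g(X,\Omega))$ for some function $g$ and some $\Omega$ independent of $X$, with
$$H(g(X,\Omega)\mid\Omega)\le \mathrm I(X;Y)+\log(\mathrm I(X;Y)+1)+4.$$

**(T3)** [7, Theorem 1.8] Put $d[X;Y]=H(X'+Y')-\frac12H(X)-\frac12H(Y)$, where $X',Y'$ are independent copies. For every $\mathbb F_2^s$-valued $z$, some subspace $V$ satisfies $d[z;U_V]\le\frac{11}2d[z;z]$, where $U_V$ is uniform on $V$.

Here $2d[z;U_V]=2H(z\bmod V)+\dim V-H(z)$. This is at least $H(z\bmod V)$ and at least $\dim V-H(z)$. Hence, for an independent copy $z'$ of $z$,
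$$H(z\bmod V)\le\tfrac{11}{12}H(z+z'),\qquad \dim V\le 11H(z+z').\tag{1}$$

We use Shearer's inequality and Han's inequality $\sum_iH(X_i\mid X_j,\ j\ne i)\le H(X_1,\dots,X_g)$. Both hold for any nonnegative monotone submodular function. We also use the following standard facts and their conditional versions.

**(E1)** If $\mathbb E\,2^{F(z,U)}\le2$ for every fixed $z$, then $\mathbb EF(Z,U)\le H(Z)+1$.

**(E2)** Suppose $(X,Y)$ and $(X',Y')$ are at total variation distance $\tau$, and each value of the second coordinate confines the first to a fixed set of size at most $M$. Then $|H(X\mid Y)-H(X'\mid Y')|=O(1+\tau\log M)$.

**(E3)** Let $u_1,\dots,u_t,u$ be i.i.d., let $u$ be independent of $(\sigma,u_1,\dots,u_t)$, and let $j$ be uniform in $[t]$. Then $(\sigma,j,u_{<j},u_j)$ and $(\sigma,j,u_{<j},u)$ are at distance at most $\sqrt{H(\sigma)/t}$. This follows from the chain rule and Pinsker's inequality.

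## 2. Tournaments as self-dual codes

Let $C$ be a binary self-dual code on $2n$ points. All matchings below are perfect. Let $\nu(C,P)$ be the dimension of the space of words that are *constant on $P$*, meaning constant on each pair of $P$. Since $\mathbf1\in C$, we have $\nu\ge1$. Call $P$ *regular* if $\nu=1$. A *switch* re-pairs the four points of two pairs, and changes $\nu$ by at most one.

A *tournament matrix* satisfies $A+A^T=\mathrm{Id}+\mathbf1\mathbf1^T$; its diagonal is arbitrary. For such a matrix of order $j$ and $\xi\in\mathbb F_2^j$, define a word $c(\xi)$ on points $v^0,v^1$ $(0\le v\le j)$ by
$$0^0\mapsto0,\quad 0^1\mapsto\sum_v\xi_v,\quad v^0\mapsto(A\xi)_v,\quad v^1\mapsto(A\xi)_v+\xi_v\quad(v\ge1).$$
These words and their complements form a self-dual code $C_A$, for which the natural matching $\{v^0v^1\}$ is regular. Conversely, labelling a regular matching of $C$ in this way gives $C=C_A$ for a unique tournament matrix $A$. Indeed, taking pair sums maps $C/\langle\mathbf1\rangle$ bijectively to the even vectors, and orthogonality is exactly the tournament condition.

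A *system* is a pair $(C,P_0)$ with $P_0$ regular. Let $\operatorname{cyc}(P,P_0)$ count the alternating cycles of $P\cup P_0$, including common pairs. Put
$$\operatorname{def}(C,P_0)=\max_P\bigl(\nu(C,P)-\operatorname{cyc}(P,P_0)\bigr)\ge0.$$

**Lemma 2.** *If a tournament $T$ of order $N$ has matrix $A$, and $P_0$ is the natural matching, then $\operatorname{inv}(T)\le N+1-\operatorname{def}(C_A,P_0)$.*

*Proof.* Merging cycles by switches gives a matching $P$ with $\operatorname{cyc}(P,P_0)=1$ and $\nu\ge\operatorname{def}+1$. Traverse this cycle from $0^0$, starting along $P$. This orders the vertices. Suppose it enters the pair $v$ at $v^{d_v}$.

If $c(\xi)$ is constant on $P$, then $(A\xi)_v+d_v\xi_v=\sum_{u<v}\xi_u$ for every $v$. Thus $(A+D+L)\xi=0$, where $D$ is diagonal and $L$ is the matrix of a transitive tournament. The symmetric matrix $A+D+L$ therefore has rank at most $N-\operatorname{def}$. Apply (T1) and invert the supports of the resulting vectors. ∎

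Write $h_2$ for binary entropy. A word of weight $2pn$ is constant on a uniform matching with probability
$$\binom n{pn}\Big/\binom{2n}{2pn}\le(2n+1)2^{-nh_2(p)}.\tag{2}$$
For uniform $P$ and $z\ge2$, exposing the pairs successively gives
$$\mathbb E z^{\operatorname{cyc}(P,P_0)}=\prod_{i=1}^n\Bigl(1+\frac{z-1}{2i-1}\Bigr)\le(n+1)^{z-1}.\tag{3}$$

**Lemma 3.** *(a) If $P$ is regular, exactly one of the two switches of any two pairs is regular. (b) A uniform matching is regular with probability at least $2^{-O(\log^2n)}$.*

*Proof.* (a) The words constant on the other pairs are spanned by $\mathbf1$ and one word that is nonconstant on both chosen pairs. That word is constant on exactly one of the two switches.

(b) The complement of an information set of $C$ is also an information set. So at most $2\cdot2^{nh_2(p)}$ words have weight $2pn$. By (2), $\mathbb E2^\nu=O(n^2)$, and half of all matchings have $\nu=O(\log n)$.

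If $c\ne0,\mathbf1$ is constant on $P$, switch a pair of value $0$ with a pair of value $1$. Any word constant on the new matching is constant on all four points, by orthogonality to $c$. Hence $\nu$ decreases. So half of all matchings are within $O(\log n)$ switches of a regular one. Each matching admits fewer than $n^2$ switches. ∎

**Lemma 4.** *If the code of a system has a word of weight $2w$, where $0<w<n$, then there is a system with $w$ fewer pairs and strictly smaller $\operatorname{def}$.*

*Proof.* For points $x,y$, form $C/xy$ by taking the words with $c_x=c_y$ and deleting $x,y$. This code is self-dual. For $P\ni xy$,
$$\nu(C,P)=\nu(C/xy,P-xy)+[\mathbf e_x+\mathbf e_y\in C].$$
If $xx',yy'$ are distinct pairs of $P_0$, replace them by $x'y'$. This preserves cycle counts.

Suppose first that $w\ge2$. We claim that the support contains $x,y$ for which the switch $xy,x'y'$ is regular. If the support meets only two pairs, use Lemma 3(a). Otherwise label three support points in different pairs as $0^0,1^0,2^0$. If all three choices failed, we would have $A_{11}=0$, $A_{22}=0$ and $A_{11}+A_{12}=A_{21}+A_{22}$, which is impossible.

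Contracting such $x,y$ gives a system, does not increase $\operatorname{def}$, and lowers $w$ by one. When $w=1$, the support is not a pair of $P_0$. By the displayed identity, contracting it gives a system with smaller $\operatorname{def}$. ∎

**Standing assumption.** Suppose Theorem 1 is false. Lemma 2 gives arbitrarily large systems with $N$ pairs and $\operatorname{def}<k$, where $k$ is an integer and $\log N\le k=N^{o(1)}$. Apply Lemma 4 while there is a nonzero word of weight at most $N/k$. This stops after fewer than $k$ applications.

We obtain a sequence of systems $(C,P_0)$ with $n\to\infty$ pairs such that
$$\operatorname{def}(C,P_0)<k,\qquad \min_{0\ne c\in C}|c|\ge n/k,\qquad \log n\le k=n^{o(1)}.$$
The rest of the paper derives a contradiction.

## 3. A random tournament of small entropy

A *frame* is a labelling of the points as $v^0,v^1$ $(0\le v<n)$ whose matching $P$ is regular. It defines a tournament matrix $\mathbf A$ of order $n-1$. Call the frame *good* if:

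- $\operatorname{cyc}(P,P_0)\le k^3$;
- whenever $0<|\xi|\le n^{1/10}$, the proportion of ones in $\xi^T\mathbf A$ is within $n^{-1/10}$ of $1/2$.

**Lemma 5.** *A uniform frame is good with probability $1-O(1/n)$.*

*Proof.* The first condition follows from (3) and Lemma 3(b).

Put $\theta=n^{-1/10}/2$. We claim that for $0<p\le1/2-\theta$, at most $2^{nh_2(p)-\sqrt n}$ words have weight $2pn$. We may assume $p\ge1/(2k)$. Write words as $(x,y)$ on complementary information sets. At the cost of a factor $2$, assume $|x|\le pn$.

At most $2^{nh_2(p)-\theta^2n}$ words have $|x|\le(p-\theta/2)n$. The others satisfy $\sum_i(-1)^{y_i}\ge\theta n$. Give $x$ independent Bernoulli$(p)$ coordinates, so that each of these words has probability at least $2^{-nh_2(p)}$.

Let $t=\lceil\sqrt n\rceil$. By self-duality, a nonempty sum of at most $2t$ distinct $y_i$ involves at least $n/k-2t$ coordinates of $x$. Taking the $2t$-th moment gives
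$$\Pr\Bigl[\sum_i(-1)^{y_i}\ge\theta n\Bigr]\le\theta^{-2t}\bigl((2t/n)^t+\exp(-n/(2k^2))\bigr)\le2^{-2\sqrt n}.$$
This proves the claim. Complementation handles $1/2+\theta\le p<1$.

If the second condition fails for $\xi$, then $c(\xi)$ is one of the words just counted. Also, $P$ is within $n^{1/10}$ switches of a matching on which $c(\xi)$ is constant. By (2) and Lemma 3(b), this has probability at most $2^{-\sqrt n}n^{O(n^{1/10})}$. ∎

From now on, choose a uniform good frame and independent uniform vertices $v_1,v_2,\dots\in[n-1]$. Put $G_{ij}=\mathbf A_{v_iv_j}$. Write $G[j]$ for the leading $j\times j$ submatrix and $G[S]$ for the principal submatrix on $S$. For a fixed good frame, $0<|\xi|\le n^{1/10}$ and $s\le n^{1/10}$,
$$\xi^T\mathbf A\text{ takes any given value on }s\text{ sampled columns with probability}\le8\cdot2^{-s}.\tag{4}$$

**Proposition 6.** *For $j\le n^{1/10}$, we have $H(G[j])\le k^{10}j$.*

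*Proof.* Let $A$ be the principal submatrix of $\mathbf A$ on $[j]$. It has the law of $G[j]$ conditioned on distinct vertices, an event of probability $1-O(j^2/n)$.

Alternating paths formed by $P_0$ and the frame pairs $j+1,\dots,n-1$ induce a matching $\Pi$ on the points of the pairs $0,\dots,j$. Every matching $P$ of these points satisfies
$$\nu(C_A,P)\le\operatorname{cyc}(P,\Pi)+k+k^3.\tag{5}$$
Put $a=k^9$ and $K=k^4$. It suffices to prove $H(A\mid A-v,\Pi)\le3a$ for $v\in[j]$. Indeed, $\Pi$ determines the corresponding matching for $j-1$. Induction then gives $H(A\mid\Pi)\le3aj$, while $H(\Pi)=O(j\log n)$. Suppose this bound fails.

*Step 1: a family with many choices for each of $K$ rows.* Call $v$ *heavy* if the conditional probability of the observed $A$, given $(A-v,\Pi)$, is at most $2^{-a}$. We have $H(A\mid A-v,\Pi)\le1+a+j\Pr[v\text{ is heavy}]$. By symmetry, there are therefore at least $a$ heavy vertices with probability at least $1/j$.

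The matching $\Pi$ defines a 2-regular multigraph on $\{0,\dots,j\}$ with at most $k^3$ loops. So some fixed $K$-set, relabelled as $[K]$, has the following property with probability at least $j^{-K-1}$: its vertices are heavy, and $\Pi$ matches all their points to points of $U=[j]\setminus[K]$.

Put $u=|U|$. Let $\omega(\xi)$ be the probability that $c(\xi)$ is constant on a uniform matching $Q$ of the points of $U$. Use (4) to compare the weight of $c(\xi)$ on these points with that of a uniform word. This gives
$$\mathbb E\sum_{\xi\ne0}\omega(\xi)^2\le16\cdot2^{j-2u}\sum_w\binom uw^2\Big/\binom{2u}{2w}\le16(u+1)2^{K-u}.$$
Hence there is a set $\mathcal G$ of values of $(A,\Pi)$, of probability at least $j^{-K-2}$, that have the property above and satisfy
$$\sum_{\xi\ne0}\omega(\xi)^2\le n^{2K}2^{-u}.\tag{6}$$

For $v\in[K]$, a *$v$-class* consists of the members with a given value of $(A-v,\Pi)$. Repeatedly delete classes with fewer than $2^{a/2}$ members. By heaviness, this removes probability at most $K2^{-a/2}$, so $\mathcal G$ remains nonempty. Fix a surviving member. We will modify it, keeping $A[U]$ and $\Pi$ fixed.

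*Step 2: admissible matchings.* Consider the $2^K$ matchings $P^*$ that lead from $0^0$ through the pairs $1,\dots,K$ in order, each in either direction, to $0^1$. Call $Q$ *admissible* if $Q\cup\{0^00^1\}$ is regular for $C_{A[U]}$ and $\operatorname{cyc}(Q\cup P^*,\Pi)\le K/2$ for all these $P^*$.

No $P^*\cup\Pi$ contains a cycle. Apply Lemma 3(b) to $C_{A[U]}/0^00^1$, and apply (3) with $z=16$. The proportion of admissible $Q$ is at least $2^{-O(k^2)}-2^{-K}n^{15}\ge2^{-K}$.

Let $Q$ be admissible and $v\in[K]$. By regularity, there is a unique $\xi^v\in\mathbf e_v+\mathbb F_2^U$ for which $c(\xi^v)$ is constant on $Q$. It depends only on $Q$ and $A[U\cup\{v\}]$. The restrictions of these words to the pairs $0,\dots,K$ are orthogonal. Hence $A^Q_{iv}=(A\xi^v)_i$ defines a tournament matrix on $[K]$.

*Step 3: making $A^Q$ transitive.* For $i=1,\dots,K$, we replace $A$ by a member of its $i$-class and retain only those $Q$ with $A^Q_{iv}=1$ for all $v<i$. We show that a proportion at least $2^{-K-i(K+1)}$ of all $Q$ can be retained.

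The class offers at least $2^{a/2-K}$ restrictions $x$ of row $i$ to $U\cup[i-1]$. Choose one uniformly. By Parseval's identity, at most $2^{u+4K-a/2}$ vectors $\xi$ on this set satisfy $|\mathbb E(-1)^{x\cdot\xi}|>2^{-K}$.

By (6) and Cauchy–Schwarz, the span of $\xi^1,\dots,\xi^{i-1}$ contains a nonzero such vector for a proportion at most $2^{-a/5}$ of all $Q$. For every other retained $Q$, Fourier inversion shows that $x\cdot\xi^v=1$ for all $v<i$ with probability at least $2^{-K}$. Averaging over $x$ proves the assertion.

At the end, some admissible $Q$ makes $A^Q$ transitive apart from its diagonal. Choose $P^*$ according to that diagonal, as in Lemma 2. Then $\nu(C_A,Q\cup P^*)\ge K+1$, contradicting (5). ∎

## 4. Entropy up to low rank

Put $m_0=\lceil2^{\sqrt{\log k\log n}}\rceil$ and $b=\lceil m_0^{1/10000}\rceil$. Thus $k=m_0^{o(1)}$ and $m_0=n^{o(1)}$. Throughout, $m=m_0^{1+o(1)}$. A sample of $O(m)$ vertices has no repetition with probability $1-o(1/m)$.

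A *plain* index is one sampled vertex. A *merged* index is a pair of sampled vertices; its row or column is the sum of their rows or columns. Different indices use different samples.

**Lemma 7.** *Each of the following holds with probability $1-O(1/m)$.*

*(a) On $s$ sampled columns, where $\sqrt m\le s\le m$, every $\xi^T\mathbf A$ with $0<|\xi|\le m^{1/3}$ has weight at least $s/4$.*

*(b) Let $B$ have $s=\Theta(m)$ plain columns and $\ell\le(1-\Omega(1))s$ merged rows. Let $\mathcal M$ be a set of at most $2^{10b^{32}}$ vectors, chosen before the rows are sampled. Then every nonempty sum of rows has weight greater than $m/b$. Moreover, every sum of more than $b^{33}$ rows has distance greater than $m/b$ from $\mathcal M$.*

*Proof.* Part (a) follows from Hoeffding's inequality and a union bound.

For (b), (4) shows that a sum of $2w$ plain rows has weight at most $2m/b$ with probability
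$$q_w\le(2w/(n-1))^w+2^{-s+o(m)}.$$
Given the earlier choices, this sum is $\sigma+\sigma'$ with $\sigma,\sigma'$ i.i.d. Let $\varphi(a)=\Pr[|\sigma+a|\le2m/b]$. By symmetry and the AM–GM inequality, every fixed $z$ satisfies
$$\Pr[|\sigma+\sigma'+z|\le m/b]\le\mathbb E\Bigl[1_{|\sigma+\sigma'+z|\le m/b}\frac{\varphi(\sigma)}{\varphi(\sigma')}\Bigr]\le\mathbb E\varphi(\sigma).$$
The last step holds because the ball defining $\varphi(\sigma')$ contains the ball of radius $m/b$ about $\sigma+z$. The right side averages to $q_w$. Both assertions follow by summing $\binom\ell wq_w$, with a factor $|\mathcal M|$ for the second. ∎

For a matrix $X$, put
$$\|X\|_m=\min\Bigl\{1,\ \min_{I,\Xi}\Bigl(\frac{b^{10}(|I|+|\Xi|)}m+\frac{\operatorname{rk}X[\bar I,\bar\Xi]}{b^2}\Bigr)\Bigr\},$$
where $I$ and $\Xi$ are sets of deleted rows and columns. This function is subadditive. Let $r(m,\eta)$ be the infimum of $H(\hat G)/m$ over random matrices $\hat G$ with $\mathbb E\|G[m]-\hat G\|_m\le\eta$. Proposition 6 gives $r(m,\eta)\le k^{10}$ for all $m\le m_0^2$.

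We also have
$$r(m_0,1/b)\ge\tfrac1{10}\log n.\tag{7}$$
To see this, use half the indices as columns and the other half as rows. Condition on a frame and columns satisfying Lemma 7(a), and fix a matrix $\hat G$. If the error has norm less than $1$, choose the deleted sets and a row basis of the remaining error. There are at most $4^{m_0}$ choices.

Given the vertices of the basis rows, each other undeleted row lies in a prescribed coset of dimension at most $b^2$. By Lemma 7(a), this allows at most $b^2+1$ vertices. So for fixed $\hat G$, the error has norm less than $1$ with probability at most $n^{-m_0/4}$. Now (E1) gives (7).

**Choice of scale.** We use a penalised maximum, as in Ekeland's variational principle. Put $\varepsilon_n=\sqrt{\log k/\log m_0}$. Choose integers $m\in[m_0^{1/2},m_0^2]$ and $|j|\le\log b$ maximising
$$r(m,2^j/b)\,2^{-\varepsilon_n(|\log(m/m_0)|+|j|)}.$$
Our two bounds force $|\log(m/m_0)|+|j|=o(\log m_0)$. Set
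$$r=r(m,2^j/b),\qquad E=rm,\qquad \eta=2^{j-\lceil\varepsilon_n^{-1/2}\rceil}/b.$$
Then $\eta=b^{-1+o(1)}$ and $\frac1{10}\log n\le r=m^{o(1)}$. In particular, $m\log m=o(E)$.

From now on, limits and asymptotic notation are taken along a fixed nonprincipal ultrafilter on our sequence.

A finite random variable $Z$ *describes* a random matrix $X$ if some function $\hat X$ of $Z$ satisfies $\mathbb E\|X-\hat X\|_m=O(\eta)$. It describes a fixed finite tuple of matrices if it describes each member. Its *cost* is $\lim H(Z)/E$. Let $\Psi(X)$ be the infimum of the costs of descriptions of $X$, and put $\Psi(X\mid Y)=\Psi(X,Y)-\Psi(Y)$. The choice of scale gives
$$\Psi(G[m])=1,\qquad \Psi(G[m'])\le\lim m'/m\quad\text{whenever }m'=\Theta(m).\tag{8}$$
Write $f(x)=\Psi(G[\lceil xm\rceil])$.

We use three conventions.

- Information of entropy $o(E)$ is *negligible*. Events of probability $O(\eta)$ do not affect $\Psi$.
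- We may use independent *public* randomness for free, conditioning all entropies on it. By Markov's inequality it can afterwards be fixed, multiplying the cost by at most $1+\varepsilon$ and finitely many other expectation bounds by constants.
- An approximation has a *witness* $(I,\Xi,W)$, consisting of optimal deleted sets and the row space of the remaining error. If the norm is $1$, we instead delete all columns and no rows, and say that the witness *fails*. Failure has probability $O(\eta)$. Always $|I|\le m/b^{10}$ and $\dim W\le b^2$. Also $\mathbb E|I|=O(\eta m/b^{10})$ and $\mathbb E\dim W=O(\eta b^2)$.

**Lemma 8.** *If $Z$ and $Z'$ both describe $X$, then $\lim\mathrm I(Z;Z')/E\ge\Psi(X)$. Moreover, $\Psi$ is monotone and submodular.*

*Proof.* Use (T2) to simulate $Z'$ from $Z$ and public randomness. By the triangle inequality, the simulated variable describes $X$. This proves the first assertion.

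Monotonicity is clear. For submodularity, let $Z,Z'$ describe $(X,Y)$ and $(X,Y')$, and use $H(Z,Z')=H(Z)+H(Z')-\mathrm I(Z;Z')$. ∎

## 5. Two coding lemmas

A row is *fresh* if it uses newly sampled vertices. We write $\Theta$ for the frame together with everything chosen before the rows under discussion. Fresh rows of one type are i.i.d. given $\Theta$.

**Lemma 9 (lists).** *Let $Z$ describe a block of $t=\Theta(m)$ plain rows on a set $S$ of $\Theta(m)$ plain or merged columns. Let $b^{30}\le s\le m^{0.4}$ be an integer. After adding negligible information, $Z$ determines the set $\Xi$ of its witness and a list $\mathcal L\subseteq\mathbb F_2^{S\setminus\Xi}$ of size at most $2^s$, with the following property.*

*There is a random subspace $Y$, not necessarily determined by $Z$, with $\dim Y\le b^2$ and $\mathbb E\dim Y=O(\eta b^2)$. With probability $1-O(\eta b^{-10})$, a fresh plain row restricted to $S\setminus\Xi$ is within distance $mb^{15}/s$ of $\mathcal L+Y$.*

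*Proof.* Order the rows $y_1,\dots,y_t$ publicly at random. Choose $\mathcal I\subseteq[s]\setminus I$ indexing a basis of the span of the errors of the undeleted rows in $[s]$.

Let $i>s$. If row $i$ is undeleted and its error lies in that span, form $\tilde y_i$ by adding to $y_i$ the combination of rows in $\mathcal I$ that cancels the error. Otherwise put $\tilde y_i=0$. By exchangeability, the latter case has probability at most $\mathbb E|I|/t+b^2/s=O(\eta b^{-10})$. Let $Y$ be the span of the rows in $\mathcal I$. Let $\sigma$ record $\mathcal I$ and the choices made for $s<i\le2s$. It has $O(sb^2)$ bits.

Choose public independent uniform columns $c_1,\dots,c_{s+1}\in S$. The array $(\tilde y_i(c_l))$, for $s<i\le2s+1$, has exchangeable rows and exchangeable columns. By Proposition 6, its entropy is $O(sb^2)$. By Han's inequality, one entry has conditional entropy $O(b^2/s)$ given the others. A fixed rule therefore predicts it from the others with error probability $O(b^2/s)$.

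For $i>2s$, apply this rule to every column $c\in S$. Its inputs are $\tilde y_{s+1},\dots,\tilde y_{2s}$ on $c,c_1,\dots,c_s$, together with the $s$ bits $\tilde y_i(c_1),\dots,\tilde y_i(c_s)$. Varying these $s$ bits gives a list $\mathcal L^*$ of at most $2^s$ predicted vectors. By Markov's inequality, $y_i$ is within $mb^{15}/s$ of $\mathcal L^*+Y$ with probability $1-O(\eta b^{-10})$.

Given the first $2s$ rows, both $\mathcal L^*$ and $Y$ are determined by $\sigma$. So (E3) transfers this statement to a fresh row, with additional error $O(m^{-1/4})$.

Finally, restrict $\mathcal L^*$ and $Y$ to $S\setminus\Xi$. The restricted list is determined by $Z,\Xi,\sigma$ and the $s^2$ bits $\tilde y_i(c_l)$ with $s<i\le2s$ and $l\le s$. ∎

**Lemma 10 (prediction).** *Let $u_1,\dots,u_t$ be i.i.d. given $\Theta$, and let $Z_0$ be a function of $\Theta$. Let $\phi$ be a random map with $H(\phi\mid Z_0)\le\lambda$. Suppose $(Z_0,Z,\phi,I)$ determines $\phi(u_i)$ for all $i$ outside the random set $I\subseteq[t]$.*

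*For each integer $h\ge1$ there is a variable $Z'$, including $Z_0$ and $\phi$, with $H(Z'\mid Z_0,Z)\le\lambda+t+h\mathbb E|I|$. It determines a distribution $\mu$ such that, for a fresh $u$, the quantity $\Lambda(u)=\min\{h,-\log\mu(\phi(u))\}$ satisfies*
$$\mathbb E\Lambda(u)\le\frac{H(Z\mid Z_0)+h\mathbb E|I|}t+2+h\sqrt{\lambda/t}.$$

*Proof.* Take public independent uniformly random functions $g_i$ into $\{0,1\}^h$. Put $w_i=g_i(\phi(u_i))$ and $Z'=(Z_0,\phi,w_1,\dots,w_t)$. The entropy bound follows by specifying $\phi$, $I$ and the $w_i$ with $i\in I$.

Let $\mu_j$ be the conditional law of $\phi(u_j)$ given $Z_0,\phi,w_{<j},g_{<j}$. The $g_j$-fibre through a point $z$ has expected $\mu_j$-mass at most $\mu_j(z)+2^{-h}$. By Jensen's inequality,
$$\mathbb E\min\{h,-\log\mu_j(\phi(u_j))\}\le H(w_j\mid Z_0,\phi,w_{<j})+1.$$
The entropies on the right sum to at most $H(Z\mid Z_0)+t+h\mathbb E|I|$. Take $\mu=\mu_j$ for a public uniform $j$, and apply (E3) with $\sigma=\phi$. ∎

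## 6. Sums gain entropy

**Proposition 11.** *Let $A$ be the square array on $\Theta(m)$ plain or merged indices. Let $X_0,\dots,X_4$ be blocks of $t=\Theta(m)$ further plain rows on these columns. Then*
$$\Psi(X_3+X_4\mid A)\ge\tfrac{24}{23}\,\Psi(X_4\mid A,X_0,X_1,X_2,X_3).$$

*Proof.* Call the left side $\alpha$ and the conditional value on the right $\rho$. Put $\mathcal A=(A,X_0,X_1,X_2)$. Fix $\varepsilon>0$ and an integer $g$. Choose descriptions $Z_0$ of $(A,X_0)$ and $Z$ of $(A,X_1+X_2)$ whose costs are within $\varepsilon$ of optimal. By Lemma 8, $H(Z\mid Z_0)\le(\alpha+\varepsilon+o(1))E$.

*Step 1: predicting sums.* Apply Lemma 9 to $X_0$ with $s=\lfloor m^{0.4}\rfloor$, enlarging $Z_0$ negligibly. Let $\mathcal L_1$ consist of $0$ and all vectors within $mb^{15}/s$ of $\mathcal L$. Then $|\mathcal L_1|\le2^{m^{0.61}}$. For each fresh row $x$, choose $\tilde x\in\mathcal L_1$ congruent to $x$ modulo $Y$ outside $\Xi$, taking $0$ if this is impossible. Extend it by zeros on $\Xi$. These replacements change a block by expected norm $O(\eta)$.

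Let $u_i\in\mathcal L_1+\mathcal L_1$ be the rows of $\tilde X_1+\tilde X_2$. Replace the approximation supplied by $Z$ with a nearest matrix whose rows lie in $\mathcal L_1+\mathcal L_1$. Let $(I,\Xi',W)$ be its witness as an approximation to $\tilde X_1+\tilde X_2$.

Let $\phi$ delete the columns $\Xi'$ and then take the quotient by $W$. The space $W$ is spanned by restrictions of at most $b^2$ fourfold sums from $\mathcal L_1$. Hence $H(\phi\mid Z_0)=O(mb^{-10}\log m)$. Lemma 10 with $h=b^4$ gives $Z'$, negligible given $(Z_0,Z)$, such that fresh $x,x'$ satisfy
$$\kappa:=\mathbb E\Lambda(\tilde x+\tilde x')\le(\alpha+\varepsilon+o(1))E/t=O(r).$$

*Step 2: coding most single rows more cheaply.* Summing over powers of two, we find $h'\in[b^2,b^4]$ with $h'\Pr[\Lambda\ge h']=o(r)$. Sample one further row $x_0$. For fresh $x$, put $z=\phi(\tilde x+\tilde x_0)$ if $\Lambda(\tilde x+\tilde x_0)<h'$. Otherwise call $x$ *exceptional* and put $z=0$.

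Given $Z'$, the variable $z$ has at most $2^{h'}+1$ values. For two fresh rows, $z+z'=\phi(\tilde x+\tilde x')$ unless one is exceptional. By the choice of $h'$, it follows that $H(z+z'\mid Z')\le\kappa+o(r)$.

By the chain rule, revealing at most $\sqrt m$ further values of $z$ makes the conditional mutual information of the next two $O(h'/\sqrt m)$. These values are negligible. By Pinsker's inequality and (E2), the bound $\kappa+o(r)$ then holds also for a sum of conditionally independent copies.

Apply (1) for each value of the conditioning. We obtain a known subspace $V$, with $\mathbb E\dim V=O(r)=o(\eta b^2)$, such that $z\bmod V$ has conditional entropy at most $\frac{11}{12}\kappa+o(r)$.

Let $R$ be the set of exceptional rows of $X_3$. Write $X^R$ for $X$ with the rows in $R$ replaced by zero. We have $\Pr[|R|>t/g]=O(gr/b^2)=o(\eta)$; on this event, reset $R=\varnothing$.

Sending $R$ and the values $z\bmod V$ describes $X_3^R$. Indeed, delete $\Xi\cup\Xi'$ and the rows where replacement failed. The remaining error has rank at most $\dim Y+\dim W+\dim V+1$.

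By Lemma 8, each of $Z_0$ and $Z$ has conditional cost at most $\varepsilon$ given any description of $\mathcal A$. After fixing the public randomness, we obtain
$$\Psi(X_3^R\mid\mathcal A)\le\tfrac{11}{12}\alpha+O(\varepsilon).$$

*Step 3: the exceptional rows.* Put $\beta=\Psi(X_3\mid\mathcal A,X_4,X_3^R)$. Step 2 gives
$$\rho\le\tfrac{11}{12}\alpha+\beta+O(\varepsilon).$$
The rows of $X_4$ are exchangeable given $(\mathcal A,X_3,R)$. Han's inequality, applied to $g$ disjoint sets of $|R|$ rows, gives $\Psi(X_4\mid\mathcal A,X_3,X_4^R)=O(1/g)$. Reveal $X_3+X_4$ first outside $R$ and then on $R$. Submodularity gives
$$\alpha\ge\Psi(X_3+X_4\mid\mathcal A)\ge\Psi(X_4^R\mid\mathcal A,X_3)+\beta\ge\rho+\beta-O(1/g).$$
Eliminate $\beta$ and let $\varepsilon\to0$ and $g\to\infty$. This yields $2\rho\le\frac{23}{12}\alpha$. ∎

## 7. Switching

Take a set $S$ of plain indices and $\ell$ further merged indices, with $|S|,\ell=\Theta(m)$. Let $U$ be the $2\ell$ vertices of the merged indices. Let $B$ be the $\ell\times|S|$ block of merged rows.

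**Lemma 12.** *There is an invertible matrix $M$, differing from the square array on the merged indices only on its diagonal, with the following property. If $\Delta=B^TM^{-1}B$, then the laws of $G[S]+\Delta$ and $G[S]$ are at total variation distance $o(1/m)$.*

*Proof.* Up to this error, the frame is uniform among all frames and the sampled vertices are distinct. For each merged index $\{p,p'\}$ in turn, make the regular switch given by Lemma 3(a), and label the two new pairs at random. This preserves the uniform law on frames.

Suppose the switch joins $p^0$ to $(p')^d$. Let $D$ be the diagonal matrix of these bits $d$, and let $F$ have columns $\mathbf e_p+\mathbf e_{p'}$. Put $M=F^T\mathbf AF+D$.

For $\xi$ supported on $S$, the word $c(\xi+F\lambda)$ is constant on the new pairs exactly when $M\lambda=B\xi$. The final matching is regular, so $M$ is invertible. Reading the word on $S$ shows that the new principal submatrix is $G[S]+B^TM^{-1}B$. ∎

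**Lemma 13.** *Let $B_1,B_2$ be the restrictions of $B$ to two fixed column sets, each of size at least $(1+\Omega(1))\ell$. Then $\Psi(M\mid B_1,B_2,B_1^TM^{-1}B_2)=0$.*

*Proof.* Put $X=B_1^TM^{-1}B_2$. Given a description of $(B_1,B_2,X)$, take a conditionally independent primed copy of all these matrices. Delete the indices of $S$ deleted by any of the witnesses.

Except with probability $O(\eta)$, Lemma 7(b) gives matrices $R,L$ with $B_2R=\mathrm{Id}$ and $L(B_1')^T=\mathrm{Id}$. Then
$$M+M'=M'L(X+X')RM+M'L(B_1+B_1')^T+(B_2+B_2')RM.$$
Now delete the merged indices deleted by the witnesses. The remaining rank is at most the sum of the witnesses' ranks. Thus $\mathbb E\|M-M'\|_m=O(\eta)$, so the given variable also describes $M$. ∎

Let $\chi$ be the value of $\Psi$ on a block between two disjoint sets of $\lceil m/2\rceil$ plain indices.

**Corollary 14.** $\chi>0$.

*Proof.* Otherwise, by subadditivity, every block between disjoint sets of size $O(m)$ has value zero. Take $\ell=\lceil m/2\rceil$ and two disjoint column sets of size $m$. Lemmas 12 and 13 give $\Psi(M)=0$.

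Let $U_1,U_2$ be the first and second members of the merged indices. Apart from its diagonal and blocks of value zero, $M$ equals $G[U_1]+G[U_2]$. Hence $\Psi(G[U_1\cup U_2])=\Psi(G[U_1])\le1/2$, contradicting (8). ∎

**Proposition 15.** *Let $0<x_1<x<x'$. The square array on $(x+o(1))m$ plain and $(x_1+o(1))m$ merged indices has $\Psi\le2f(x')$.*

*Proof.* By Lemma 13, it suffices to describe $G[S]$, $\Delta$ and $B$ at cost arbitrarily close to $2f(x')$. The matrix $\Delta$ determines the row space of $B$. We show that specifying the correct basis costs almost nothing more.

*Step 0: information chosen before $U$.* Fix $\varepsilon>0$. Add plain indices $J$ so that $|S\cup J|=\lceil x'm\rceil$. Describe $G[S\cup J]$ at cost at most $f(x')+\varepsilon$. Apply Lemma 9 to the rows $J$ on $S$, with $s=b^{30}$, obtaining $\Xi,\mathcal L,Y$.

Pair up the rows of $J$, discarding one if necessary. Let $(I,\Xi',W)$ be a witness for the resulting approximation to these merged rows. Choose a public uniform subset $S_1\subseteq S$ of size $\lceil\sqrt m\rceil$. Let $\phi$ restrict a row to $S_1\setminus\Xi'$ and take the quotient by the restriction of $W$. Then $H(\phi)=O(b^2\sqrt m)$.

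Apply Lemma 10, with $Z_0$ trivial and $h=\lfloor\varepsilon'rb^{10}/\eta\rfloor=b^{11+o(1)}$. Choose the constant $\varepsilon'>0$ so that $h\mathbb E|I|\le\varepsilon E$. A fresh merged row $y$ then satisfies $\mathbb E\Lambda(y)=O(r)$.

Call $y$ *usable* if $\Lambda(y)<h$ and, outside $\Xi$, it is within $2m/b^{15}$ of $\mathcal L+\mathcal L+Y$. It is unusable with probability $O(\eta b^{-10})$, so unusable rows may be deleted in our description of $B$. Define its *label* $\bar y$ to be $\phi(y)$ if it is usable, and $0$ otherwise.

Let $\mathcal Z$ comprise the descriptions so far, $\Xi'$, and the public randomness used so far. Its cost is at most $f(x')+2\varepsilon$. Given $\mathcal Z$, the label has entropy $O(r)$ and at most $2^h+1$ values. We may also assume the following:

$(*)$ If $H(\Upsilon)\le m^{0.6}$ and $\Upsilon$ is independent of a fresh row $y$ given $\Theta$, then $\mathrm I(\bar y;\Upsilon\mid\mathcal Z)\le m^{-0.1}$.

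Indeed, whenever this fails, add a copy of $\Upsilon$ to both $\mathcal Z$ and $\Theta$. This happens $O(rm^{0.1})$ times, at negligible total cost.

Now sample $U$. By Lemma 12, some $Z_1$ describes $G[S]+\Delta$ at cost at most $f(x')+\varepsilon$. We thus have an approximation to $\Delta$. Include its deleted sets in $Z_1$. Obtain $S'$ from $S$ by removing these sets and $\Xi\cup\Xi'$. All of these sets are chosen independently of $S_1$.

*Step 1: a change of basis.* Using public randomness, the receiver samples a primed copy of the whole experiment from its conditional law given $(\mathcal Z,Z_1)$. In particular, it knows $\Theta',\mathbf A',U',B'$. The primed experiment has the same law as the original and has the same $S'$.

Let $\mathcal M$ consist of the sums of at most $7b^2$ members of $\mathcal L$, extended by zeros. Outside an event of probability $O(\eta)$, all of the following hold:

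- no witness fails, and the sampled vertices within each experiment are distinct;
- $|S_1\setminus S'|\le|S_1|/b$;
- both experiments satisfy Lemma 7(a) for $S_1$ and Lemma 7(b) for $\mathcal M$.

On the bad event we send a failure flag, and take $\mathcal I$, $\Gamma$ and $T$ below to be empty or zero.

Restrict to $S'$. The row spaces of $\Delta,\Delta'$ are then those of $B,B'$, and $\operatorname{rk}(\Delta+\Delta')\le2b^2$. To each usable row $y_i$ of $B$, associate a pair: its class modulo the row space of $B'$, and a $Y$-component certifying that it is usable. Choose a set $\mathcal I$ of rows whose pairs form a basis of the span of these pairs. Then $|\mathcal I|\le3b^2$ and $\mathbb E|\mathcal I|=O(\eta b^2)$.

Form $y_i^*$ by adding to $y_i$ the combination of rows in $\mathcal I$ that cancels its pair. On $S'$ we have
$$y_i^*=\Gamma_iB'$$
for a row vector $\Gamma_i$. The $Y$-components have cancelled, so the full vector $\Gamma_iB'$ is within $m/b$ of $\mathcal M$. Hence $|\Gamma_i|\le b^{33}$. For unusable rows, put $y_i^*=0$ and $\Gamma_i=0$. It remains to send $\Gamma$, up to an error of expected rank $O(\eta b^2)$.

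*Step 2: $\Gamma$ is very sparse outside a few columns.* Sample $j=b^{40}$ independent uniform row indices. Let $T$ be the union of the supports of their vectors $\Gamma_i$, so that $|T|\le b^{73}$. We claim that
$$\mathbb E|T|=O(jr/\log n).\tag{9}$$

Let $\mathcal N\subseteq\mathbb F_2^{S_1\setminus\Xi'}$ be the preimage, under the quotient by $W$, of the span of the labels of the sampled rows and the rows in $\mathcal I$. Then $H(\mathcal N\mid\Theta')=O(jr+b^2h)=O(jr)$. The restrictions of the sampled $y_i^*$ span a subspace $\mathcal K$ of codimension at most $4b^2$ in $\mathcal N$.

Call a vector *decodable* if it agrees with some $\xi^T\mathbf A'$, where $|\xi|\le2b^{73}$, on at least $(1-1/b)|S_1|$ columns. By Lemma 7(a), $\xi$ is unique, and it depends linearly on the vector within any subspace of decodable vectors. Every vector of $\mathcal K$ is decodable.

Using only $\mathcal N$ and $\Theta'$, choose a subspace $\mathcal K^0\subseteq\mathcal N$ of decodable vectors of maximum dimension. Let $T^0\subseteq[n-1]$ be the union of the supports of their decodings. (Put $T^0=\varnothing$ if Lemma 7(a) fails.) Then $|T^0|\le m$.

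The space $\mathcal K$ is spanned by $\mathcal K\cap\mathcal K^0$ and at most $4b^2$ of the sampled $y_i^*$. Therefore
$$2|T|\le|T^0\cap U'|+8b^{35}.$$
Given $\Theta'$, the vertices of $U'$ are independent and uniform. For any fixed set $T^0$ of size at most $m$, we have $\mathbb E\,n^{|T^0\cap U'|/2}\le2$. Now (E1) and $r\ge\frac1{10}\log n$ give (9).

The expected increments of a union of i.i.d. sets are nonincreasing. So a uniform row of $\Gamma$ has on average $O(r/\log n)$ nonzero entries outside $T$. Sending $T$, these entries and the set of usable rows takes $O(m\log m\cdot r/\log n)+O(m)=o(E)$ bits.

*Step 3: the columns in $T$.* Let $Y_0$ be the span of the rows of $B$ in $\mathcal I$, and let $V$ be the span of the rows of $B'$ in $T$, both restricted to $S_1$. Put $\Upsilon=(S_1\cap S',Y_0,V)$, or a failure symbol on the bad event.

Fix an integer $g$. Given $\Theta'$, take i.i.d. copies $\Upsilon^1=\Upsilon,\Upsilon^2,\dots,\Upsilon^g$, each with its own sample $U'$. Send the tuple $\boldsymbol\Upsilon$, which has at most $m^{0.6}$ bits.

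Restrict all these spaces to the intersection $S^*$ of the $g$ column sets. With probability $1-O(\eta)$, no copy fails and the $g$ samples are disjoint. Lemma 7(a) then shows that all rows used to define $V^1,\dots,V^g$ are linearly independent on $S^*$.

Put $W_0=W+\sum_aY_0^a$. Enlarge it to $W^*$ by adding the projections of $W_0\cap\bigoplus_aV^a$ to the $g$ summands. Then $\dim W^*\le(g+1)\dim W_0$, so $\mathbb E\dim W^*=O(\eta b^2)$. Let $\psi$ be restriction to $S^*$ followed by the quotient by $W^*$. The spaces $\psi V^a$ are independent, and $\psi$ factors through $\phi$. If a copy fails or the spaces $V^a$ are dependent, put $\psi=0$.

Let $z$ have the conditional law of a label given $\mathcal Z$, and be conditionally independent of $\boldsymbol\Upsilon$. Han's inequality and symmetry give
$$H(\psi z\mid\psi z\bmod\psi V,\ \mathcal Z,\boldsymbol\Upsilon)\le H(z\mid\mathcal Z)/g=O(r/g),$$
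with a constant independent of $g$. By $(*)$ and (E3), replacing $z$ by the label of a uniform row of $B$ changes the joint law by $O(m^{-0.05})$. By (E2), this changes the conditional entropy by $O(1)$.

For a usable row, $\psi\bar y_i=\psi(\Gamma_iB')$. The receiver already knows this vector modulo $\psi V$, from Step 2. So all these vectors can be sent at cost $O(1/g)$. They determine the restrictions of the $\Gamma_i$ to $T$ modulo one common subspace of dimension at most $\dim W^*$.

We have described $G[S]$, $\Delta$ and $B$ at cost $2f(x')+3\varepsilon+O(1/g)$. Let $g\to\infty$ and then $\varepsilon\to0$. ∎

## 8. Proof of Theorem 1

Fix a large multiple $N$ of $4$. Put $\delta=1/N$ and $L=\lceil\sqrt N\rceil$. Group indices into groups of size $\lceil m/N\rceil$. Let $F(p,q)$ be the value of $\Psi$ on the square array with $p$ plain groups and $q$ merged groups. We use only $N/4\le p\le2N$ and $q\le N/2$. Implied constants in this section are absolute.

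By (8), $F(p,q)\le(p+2q)\delta$. Symmetry gives two further estimates.

**(i)** By Han's inequality, an off-diagonal block among $p$ plain groups has conditional value $O(\delta^2)$ given the blocks of all the other pairs of these groups.

**(ii)** By Shearer's inequality, $D(p,q):=F(p+1,q)-F(p,q)$ lies between $0$ and $2F(p+1,q)/(p+1)=O(\delta)$.

Add five plain groups, numbered $0,\dots,4$, to the $(p,q)$-array $A$. Let $X_0,\dots,X_4$ be their rows on the columns of $A$. Put
$$\rho(p,q)=\Psi(X_4\mid A,X_0,\dots,X_3).$$
Let $\kappa$ be the conditional value of the diagonal block of group $4$, given the rest of the enlarged array. By (i),
$$D(p+4,q)\le\rho(p,q)+\kappa+O(\delta^2).$$

Now merge groups $3$ and $4$. Given $A$ and $X_3+X_4$, the merged diagonal block has conditional value at least $\kappa$. Proposition 11 therefore gives
$$F(p,q+1)-F(p,q)\ge\tfrac{24}{23}\rho(p,q)+\kappa.$$
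Combining the two inequalities,
$$F(p,q+1)-F(p+1,q)\ge\tfrac1{23}\rho(p,q)+D(p+4,q)-D(p,q)-O(\delta^2).$$

Let $x\in\{1/4,1/2\}$ and $Q=xN$. Substitute $p=2Q+i-q-1$, sum over $0\le q<Q$, and average over $1\le i\le L$. For each $i$, the left side telescopes to $F(Q+i,Q)-F(2Q+i,0)$. The $D$-terms telescope in $i$ and contribute $O(1/L)$, by (ii). Proposition 15 now yields
$$2f(x+2L\delta)-f(2x+\delta)\ge\frac1{23L}\sum_{i=1}^L\sum_{q<Q}\rho(2Q+i-q-1,q)-O(1/L).\tag{10}$$

Take $x=1/2$ and let $N\to\infty$. Since $f$ is nondecreasing and $f(1)=1$, we obtain $f(x')\ge1/2$ for every $x'>1/2$. Now take $x=1/4$. By (8), the left side of (10) is at most $4L\delta$. Hence
$$\frac1L\sum_{i=1}^L\sum_{q<N/4}\rho(N/2+i-q-1,q)\longrightarrow0\qquad(N\to\infty).\tag{11}$$

We finish by contradicting (11). Recall that $\chi>0$, and fix $\gamma>0$ sufficiently small in terms of $\chi$. Put $P=\lceil(1/2+2\gamma)N\rceil$. Take disjoint index sets $J,J'$, each consisting of $P$ plain groups. Let $X$ be the block between them, and put $\theta=\Psi(X\mid G[J])$. Submodularity and (8) give
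$$1\le\Psi(G[J\cup J'])\le\Psi(G[J],X)+\Psi(G[J'],X)-\Psi(X)\le2P\delta+2\theta-\chi.$$
So $\theta\ge\chi/4$ for large $N$. By subadditivity, the rows of one new group, on the columns $J$, have conditional value at least $\theta/P\ge\chi\delta/4$ given $G[J]$.

Let $q\le\gamma N$, $1\le i\le L$ and $p=N/2+i-q-1$. Then $p+2q+4\le P$ and $P-p\le4\gamma N$. The first inequality lets us realise all the conditioning in $\rho(p,q)$ inside $G[J]$. Hence the new rows, restricted to the first $p$ groups, have conditional value at most $\rho(p,q)$ given $G[J]$. By (i), each remaining group adds $O(\delta^2)$. Therefore
$$\rho(p,q)\ge\chi\delta/4-O(\gamma\delta)\ge\chi\delta/8.$$

The expression in (11) is thus at least $\gamma\chi/8$ for all large $N$. This contradiction refutes the standing assumption and proves Theorem 1. ∎
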